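# A short proof that split matroids have nonnegative $g$-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Xie proved that Speyer's $g$-polynomial of every split matroid has nonnegative coefficients. We deduce their theorem from an inequality for set systems and Delannoy paths, proved by a one-page induction. The argument constructs no auxiliary matroid and needs no analysis of minors.

## 1. Introduction

Speyer [10] and Fink–Speyer [6] attached a polynomial $g_M(t)\in\mathbb Z[t]$ to every matroid $M$. Speyer conjectured that its coefficients are nonnegative. We give a new proof of this for the split matroids of Joswig and Schröter [8].

**Theorem 1** (Gao–Xie [7, Theorem 1.1]). *If $M$ is a split matroid, then $g_M(t)\in\mathbb Z_{\ge0}[t]$.*

**Previous results.** Nonnegativity was proved by Speyer [10] for matroids realizable in characteristic zero, by Ferroni and Schröter [4] for sparse paving matroids, and by Wang [11] for paving matroids. Berget and Fink [2] proved it for the coefficient of $t^{\operatorname{rk}M}$ in every matroid. The reduction of the other coefficients to that one, due to Fink, Shaw and Speyer [5], requires $M/A$ to be connected for every proper flat $A$, so it does not give Theorem 1.

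To our knowledge, the only previous proof of Theorem 1 is that of [7]. It reduces to simple, cosimple, connected matroids and finds an element $e$ for which $M\setminus e$ and $M/e$ are both connected. It then constructs a third connected split matroid $N$ such that
$$g_M=g_{M\setminus e}+g_{M/e}+t\,g_N .$$
Most of the work goes into keeping all three terms within the class of connected split matroids.

**What is new.** We run the induction on a larger class. The contribution of a cyclic flat $F$ to $g_M$ depends on the lattice point $(b,r)$ given by its nullity and rank. In a matroid, $|F|=b+r$. We require only
$$|F|\ge b+r,$$
together with conditions on pairs of sets. All three branches of the recursion can then use the same sets $F\setminus\{e\}$, and they differ only in how the lattice points move. The result is a packing inequality (Proposition 3) whose statement and proof involve no matroids.

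**What is borrowed.** As in [7], we start from the formula of Ferroni and Schröter [4] and from Ferroni's Delannoy path model [3]. Both are stated in Section 4. The idea of a three-term recursion, with the flats sorted by whether they contain $e$, comes from [7] and [11]. Lemma 2 is a version of the path recurrences in [9] and [7]. The count (4) below adapts an argument in [1, proof of Theorem 11] and [7, Proposition 4.2]. No result of [7], [9] or [11] is assumed.

Throughout, inequalities between polynomials are coefficientwise.

## 2. Paths

Let $S=\{(1,0),(0,1),(1,1)\}$, with weights $w_{(1,0)}=w_{(0,1)}=1$ and $w_{(1,1)}=t$.

Let $q=(\ell,k)$ be a pair of positive integers. A *$q$-path* is a polygonal line from $(0,0)$ to $q$ that consists of a half-step $(\frac12,\frac12)$, then a possibly empty sequence of *full steps* from $S$, and then another half-step $(\frac12,\frac12)$. Its *weight* is $t$ times the product of the weights of its full steps.

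Put $R_q=\{0,\dots,\ell\}\times\{0,\dots,k\}$, and let $z=(b,r)\in R_q$. A $q$-path meets the line $x+y=b+r$ in exactly one point. We say that the path passes *above*, *through* or *below* $z$ according as this point has $y>r$, $y=r$ or $y<r$. Define

- $D_q$ to be the total weight of all $q$-paths;
- $C_q(z)$ to be the total weight of the $q$-paths that pass above or through $z$.

Clearly $0\le C_q(z)\le D_q$. Apart from its endpoints, a $q$-path lies in the open rectangle $(0,\ell)\times(0,k)$. Hence
$$C_q(0,r)=0\ \text{ if } r>0,\qquad C_q(b,k)=0\ \text{ if } b<\ell. \tag{1}$$
Call $z$ *interior* if $0<b<\ell$ and $0<r<k$.

**Lemma 2.** *If $z\in R_q$ is interior, then $z$ and $z-s$ lie in $R_{q-s}$ for all $s\in S$, and*
$$D_q=\sum_{s\in S}w_sD_{q-s},\qquad C_q(z)=\sum_{s\in S}w_s\,C_{q-s}(z)=\sum_{s\in S}w_s\,C_{q-s}(z-s).$$

*Proof.* The first assertion is immediate. Since $\ell,k\ge2$, every $q$-path has a full step. Removing the last full step is a bijection from the $q$-paths whose last full step is $s$ to the $(q-s)$-paths, and it divides weights by $w_s$.

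The old and new paths coincide in the half-plane $x+y\le \ell+k-2$. Since $b+r\le\ell+k-2$, they pass $z$ in the same way. This gives the formula for $D_q$ and the first formula for $C_q(z)$.

For the second formula, remove the first full step $s$ instead. The new path, translated by $s$, coincides with the old one in the half-plane $x+y\ge2$, and $b+r\ge2$. ∎

## 3. The packing inequality

Let $q=(\ell,k)$ be as above, and let $E$ be any finite set. Consider a finite indexed family of pairs $(F_i,z_i)$, where $F_i\subseteq E$ and $z_i=(b_i,r_i)\in R_q$. For $i\ne j$ put
$$\alpha_{ij}=r_i+r_j-k,\qquad \beta_{ij}=\ell-b_i-b_j .$$
We call the family a *$q$-packing* if:

- **(P1)** $|F_i|\ge b_i+r_i$ for all $i$;
- **(P2)** $|F_i\cap F_j|\le\alpha_{ij}$ and $|E\setminus(F_i\cup F_j)|\le\beta_{ij}$ for all $i\ne j$;
- **(P3)** $\alpha_{ij}+\beta_{ij}\ge1$ for all $i\ne j$.

We do not require $|E|=\ell+k$. Note that (P2) implies $\alpha_{ij},\beta_{ij}\ge0$.

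**Proposition 3.** *Every $q$-packing satisfies $\sum_i C_q(z_i)\le D_q$.*

*Proof.* We use induction on $\ell+k$. Discard every index $i$ with $C_q(z_i)=0$. If at most one index remains, the inequality is clear. So assume that at least two remain, and call two of them $1$ and $2$.

*Step 1: every $z_i$ is interior.* Pick $j\ne i$.

- If $r_i=0$, then $\alpha_{ij}\ge0$ forces $r_j=k$ and $\alpha_{ij}=0$. Then (P3) gives $b_j<\ell$.
- If $b_i=\ell$, then $\beta_{ij}\ge0$ forces $b_j=0$ and $\beta_{ij}=0$. Then (P3) gives $r_j>0$.

In both cases (1) gives $C_q(z_j)=0$, which we have excluded. So $r_i>0$ and $b_i<\ell$. Since $C_q(z_i)\ne0$, (1) now gives $b_i>0$ and $r_i<k$.

In particular $\ell,k\ge2$. Thus the cases $\ell=1$ and $k=1$, which start the induction, are already settled.

*Step 2: the recursion.* We have $|F_1\cap F_2|\le\alpha_{12}<r_1<|F_1|$, so we can choose $e\in F_1\setminus F_2$. For $s\in S$ put
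$$z_i^s=\begin{cases}z_i-s&\text{if } e\in F_i,\\ z_i&\text{if } e\notin F_i.\end{cases}$$
By Lemma 2, each $z_i^s$ lies in $R_{q-s}$, and
$$D_q-\sum_iC_q(z_i)=\sum_{s\in S}w_s\Big(D_{q-s}-\sum_iC_{q-s}(z_i^s)\Big). \tag{2}$$
By induction, it suffices to show that for each $s$ the pairs $(F_i\setminus\{e\},z_i^s)$ form a $(q-s)$-packing on $E\setminus\{e\}$.

*Step 3: checking the conditions.* Write $s=(u,v)$. Condition (P1) persists, because when $|F_i|$ drops by one, $b_i+r_i$ drops by $u+v\ge1$.

The pair $(\alpha_{ij},\beta_{ij})$ changes by
$$\begin{cases}(0,0)&\text{if $e$ lies in exactly one of } F_i,F_j,\\ (-v,\,u)&\text{if } e\in F_i\cap F_j,\\ (v,\,-u)&\text{if } e\in E\setminus(F_i\cup F_j).\end{cases} \tag{3}$$
So a bound in (P2) drops by at most one, and it drops only when the set that it bounds loses $e$. Hence (P2) persists.

If $1$ and $2$ are the only indices, then (P3) persists by the first case of (3). Otherwise, given $i\ne j$, pick a third index $m$. Each element of $F_m$ lies in $F_i$, in $F_j$, or in neither. So (P1) and (P2) for the original family give
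$$b_m+r_m\le|F_m|\le\alpha_{im}+\alpha_{jm}+\beta_{ij}=\alpha_{ij}+\beta_{ij}+2r_m-k. \tag{4}$$
Since $z_m$ is interior, it follows that $\alpha_{ij}+\beta_{ij}\ge b_m+(k-r_m)\ge2$. By (3) this sum drops by at most one, so (P3) persists. ∎

## 4. Proof of Theorem 1

Let $M$ be a connected matroid on $E$, of rank $k$, with $|E|=k+\ell\ge2$. Then $M$ has no loops or coloops, so $k,\ell\ge1$. Put $q=(\ell,k)$.

A *cyclic flat* is a flat that is a union of circuits. It is *proper* if it is neither $\varnothing$ nor $E$. For a proper cyclic flat $F$, put
$$r_F=\operatorname{rk}F,\qquad b_F=|F|-r_F,\qquad z_F=(b_F,r_F).$$
The point $z_F$ is interior in $R_q$. Indeed, $b_F>0$ and $r_F<k$ because $F$ is a proper cyclic flat, while $r_F>0$ and $b_F<\ell$ because $M$ has no loops or coloops.

### Published results used

Let $P$ be a lattice path from $(0,0)$ to $(\ell,k)$ with steps $\mathsf N=(0,1)$ and $\mathsf E=(1,0)$. The *Schubert matroid* $M[P]$ has as bases the sets of positions of north steps in the paths of this kind that stay weakly below $P$. For example, $M[\mathsf N^k\mathsf E^\ell]$ is the uniform matroid $U_{k,k+\ell}$.

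**(A) Basic facts.** The $g$-polynomial is multiplicative under direct sums and vanishes on matroids with a loop or coloop [3, Definition 1.2]. The connected components of a split matroid are split [8, Proposition 15]. In a connected split matroid on at least two elements, the proper cyclic flats are pairwise incomparable [1, Theorem 11].

**(B) The Ferroni–Schröter formula** [4, Theorem 9.13, with Propositions 3.9 and 3.25]. If $M$ as above is split, then
$$g_M=g_{U_{k,k+\ell}}-\sum_F\Big(g_{M[\mathsf N^p\mathsf E^a\mathsf N^r\mathsf E^b]}+g_{U_{p,p+a}}\,g_{U_{r,r+b}}\Big).$$
Here $F$ runs over the proper cyclic flats, $(b,r)=z_F$ and $(a,p)=q-z_F$.

**(C) Ferroni's formula** [3, Definition 3.1 and Theorem 3.4]. Suppose that $P$ begins with $\mathsf N$ and ends with $\mathsf E$. A path from $(1,1)$ to $(\ell,k)$ with steps in $S$ is *admissible* if it stays weakly below $P$ and takes north or diagonal steps only at points from which a north step would neither go above $P$ nor overlap it. Then $g_{M[P]}$ is the sum of $t^{1+d}$ over the admissible paths, where $d$ is the number of diagonal steps.

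The next lemma restates (B) and (C) in our notation.

**Lemma 4.** *If $M$ as above is split, then $g_M=D_q-\sum_FC_q(z_F)$, where $F$ runs over the proper cyclic flats.*

*Proof.* Translate each path in (C) by $(-\frac12,-\frac12)$ and attach the two half-steps. It becomes a $q$-path of weight $t^{1+d}$. For $P=\mathsf N^k\mathsf E^\ell$ every path is admissible, so $g_{U_{k,k+\ell}}=D_{(\ell,k)}$ for all $k,\ell\ge1$.

Now fix $F$, and let $P=\mathsf N^p\mathsf E^a\mathsf N^r\mathsf E^b$. North and diagonal steps are forbidden exactly at the points $(x,y)$ with $x\le a$ and $y\ge p$. So a path is admissible if and only if its step from height $p$ to height $p+1$ starts at some $x\ge a+1$. After translation, this step crosses the line $y=p$ at abscissa $x-\frac12$ or $x$. Hence $g_{M[P]}$ is the weight of the $q$-paths that cross $y=p$ strictly to the right of $(a,p)$. These are the $q$-paths that pass below $(a,p)$.

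A $q$-path can pass through $(a,p)$ only at the midpoint of a diagonal step. Cutting there gives an arbitrary $(a,p)$-path followed by a translate of an arbitrary $(b,r)$-path, and the weights multiply. These $q$-paths therefore have total weight $D_{(a,p)}D_{(b,r)}=g_{U_{p,p+a}}\,g_{U_{r,r+b}}$.

So the summand for $F$ in (B) is the weight of the $q$-paths that pass below or through $q-z_F$. The half-turn about $q/2$ preserves weights and maps these paths bijectively to those that pass above or through $z_F$. The summand is therefore $C_q(z_F)$. ∎

*Proof of Theorem 1.* The empty matroid has $g=1$, and a one-element matroid has $g=0$. By (A), we may therefore assume that $M$ is connected and has at least two elements. By Lemma 4 and Proposition 3, it suffices to check that the pairs $(F,z_F)$, for $F$ a proper cyclic flat, form a $q$-packing on $E$.

Condition (P1) holds with equality. Let $F\ne G$ be proper cyclic flats. If $F\cap G$ contained a circuit, the closure of that circuit would be a proper cyclic flat contained in both $F$ and $G$, contrary to (A). So $F\cap G$ is independent. The closure of $F\cup G$ is a cyclic flat strictly containing $F$, so by (A) it is $E$. Submodularity now gives
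$$|F\cap G|\le r_F+r_G-k=\alpha_{FG},$$
and hence
$$|E\setminus(F\cup G)|=k+\ell-|F|-|G|+|F\cap G|\le\ell-b_F-b_G=\beta_{FG}.$$
This is (P2).

Finally, if $\alpha_{FG}=\beta_{FG}=0$, then $F$ and $G$ partition $E$ and $r_F+r_G=k$. This contradicts the connectedness of $M$, so (P3) holds. ∎

## 5. Comparison with the proof of Gao and Xie

The difference lies in the diagonal branch of (2). Take the matroid of [7, Example 5.1]. It has $q=(5,5)$ and two proper cyclic flats: $\{1,\dots,6\}$ with point $(2,4)$, and $\{5,6,7,8\}$ with point $(1,3)$.

For $e=1$ and $s=(1,1)$, we obtain the $(4,4)$-packing with sets $\{2,\dots,6\}$ and $\{5,6,7,8\}$, both with point $(1,3)$. A five-element set cannot have nullity $1$ and rank $3$, so these are not the data of a matroid. The induction applies to them all the same, and the corresponding polynomial is
$$D_{(4,4)}-2\,C_{(4,4)}(1,3)=18t+28t^2+12t^3+t^4 .$$
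This agrees with the polynomial $g_N$ of [7, Example 6.1], which is obtained there by modifying the sets until they define a matroid $N$.

As a result, the following parts of [7] are not needed:

- the construction of $N$, with the proofs that it is a matroid and is connected (Section 5);
- the construction of matroids from the cyclic flat axioms (Theorem 2.1 and Proposition 2.2);
- the determination of the cyclic flats of minors (Lemma 4.1);
- the duality and $2$-sum formulas for $g$, the reduction to simple and cosimple matroids, and the separate treatment of small rank and corank (Proposition 2.4, Lemma 6.2 and Proposition 6.4).

The search for an element with two connected minors (Proposition 4.2) is replaced by the one-line count (4). The recurrences and their boundary cases (Lemma 3.2 and Proposition 3.3) are replaced by Lemma 2. We do not reprove the existence of $N$ [7, Theorem 1.2], since nonnegativity does not depend on it.
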